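\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{nota}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Singular flows with bounded local kinetic energy]{Navier--Stokes flows with bounded scaled kinetic energy and open sets of singularities}
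\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singularities of weak solutions of the three dimensional Navier--Stokes equations under scale invariant bounds, when no energy inequality is assumed. Let $2\le q<3$. We show that every smooth solution can be changed in a compact space-time region into a weak solution of the unforced equations which is singular at every point of that region, while $R^{q-3}\int_{B(x,R)}|v|^q$ stays bounded there, uniformly in the center, the radius and the time. In particular, the scaled local kinetic energy is bounded. We also construct compactly supported stationary solutions with these properties. In contrast, we prove that a stationary weak solution in the weak Lebesgue space $L^{3,w}$, of any size, has only finitely many singular points.

\noindent{\bf keywords:} Navier--Stokes equations, Local kinetic energy, Morrey spaces, Singular set, Non-uniqueness
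\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper is concerned with the singular points of weak solutions of the incompressible Navier--Stokes equations
\begin{equation}
\label{E11}
\begin{split}
(\partial_t-\Delta)v+\divg(v\otimes v)+\nabla p&=0\\
\divg v&=0
\end{split}
\end{equation}
in three space dimensions, with no external force. A weak solution is a locally square integrable solution in the sense of distributions. A point is singular if $v$ is essentially unbounded in each of its neighbourhoods, and $\cS$ is the set of such points. For $2\le q<3$ we use the Morrey norm
\[
\norm{f}_{\cM_q}=\sup_{x\in\R^3,\ R>0}\Big(R^{q-3}\int_{B(x,R)}|f|^q\,dy\Big)^{1/q}.
\]
The norms of all the spaces
\[
L^3\subset L^{3,w}\subset\cM_q\subset\cM_2
\]
are invariant under the scaling of \eqref{E11}, and $\norm{v(t)}_{\cM_2}^2$ is the supremum of the scaled local kinetic energy.

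For suitable weak solutions, that is, those with finite dissipation and a local energy inequality, Caffarelli--Kohn--Nirenberg \cite{CKN} proved that the parabolic Hausdorff dimension of $\cS$ is at most $1$. Lu--Chi--Ren \cite{LCR} recently bounded its Minkowski dimension by $15/13$. Scale invariant bounds give more. Escauriaza--Seregin--\v{S}ver\'ak \cite{ESS} proved regularity in $L^\infty_tL^3$. Choe--Wolf--Yang \cite{CWY} proved that in $L^\infty_tL^{3,w}$ there are finitely many singular points at each time. Choe--Yang \cite{CY} derived higher integrability of $\nabla v$ from a bound in $L^\infty_t\cM_2$, and used it to lower the Hausdorff dimension below $1$ in $L^\infty_tL^{3,w}$; see also Barker \cite{Ba}. The hypothesis $L^{3,w}$ enters \cite{CY} only through the norms $\cM_q$. When a scale invariant norm is small, the energy assumptions can be dropped; see Kim--Kozono \cite{KK} for stationary solutions in $L^{3,w}$ and Ferreira \cite{Fe} for uniqueness in spaces of Morrey type. This raises the question of what a large scale invariant bound implies by itself.

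General weak solutions can be wild. Buckmaster--Vicol \cite{BV} proved non-uniqueness in $C_tL^2$, and Cheskidov--Luo \cite{CL} in $L^s_tL^\infty$ for $s<2$. Nguyen--Wang \cite{NW} gave a construction based on Hill's vortex, and Zhao \cite{Zh} found compactly supported stationary solutions in $L^2$. These classes are supercritical. In scale invariant classes, non-uniqueness is known in $BMO^{-1}$ and in certain Besov spaces \cite{CP,CDP,Fu,CH}, whose norms do not control the local kinetic energy. Hou--Qin--Song--Zhang \cite{HQSZ} obtained distinct Leray--Hopf solutions in $L^\infty_tL^{3,w}$, but their common initial datum is already singular.

We show that a bound in $\cM_q$ gives neither partial regularity nor uniqueness for smooth data, however close $q$ is to $3$. Our first theorem is the following.

\begin{thm}
\label{T1}
For every $2\le q<3$ there is a constant $M=M(q)$ with the following property. Let $\bar v$ be a smooth solution of \eqref{E11} in an open set $\cO$ containing
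\[
\cE=\set{(x,t):|x|^2+t^2\le1},
\]
and let $\sigma>0$. Then there is $w\in C(\R;L^q(\R^3))$, supported in $\cE$, such that $v=\bar v+w$ is a weak solution of \eqref{E11} in $\cO$,
\begin{equation}
\label{E12}
\sup_t\norm{w(t)}_{\cM_q}\le M,\qquad \sup_t\norm{w(t)}_{L^q}\le\sigma,
\end{equation}
and the singular set of $v$ is $\cE$.
\end{thm}

By translation and scaling, the change can be made in an arbitrarily small neighbourhood of any point. For $\bar v=0$ we obtain a fluid which starts from rest, becomes singular on a set of full dimension and returns to rest, with bounded scaled local kinetic energy throughout.

The construction does not need oscillations in time, and it gives stationary solutions as well.

\begin{thm}
\label{T2}
Let $2\le q<3$ and let $G\subset\R^3$ be a nonempty bounded open set. There is a stationary weak solution $v$ of \eqref{E11} in $\R^3$ which vanishes outside $G$, satisfies $\norm{v}_{\cM_q}\le M(q)$, and has singular set $\overline G$.
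\end{thm}

For $q>2$ the constant $M(q)$ cannot be small; see Lemma \ref{L61}. It is natural to ask whether $\cM_q$ can be replaced by $L^{3,w}$. The regularity problem for large stationary solutions in $L^{3,w}$ is discussed by Miura--Tsai \cite{MT}. Our last theorem shows that Theorem \ref{T2} fails at this endpoint.

\begin{thm}
\label{T3}
Let $v$ be a stationary weak solution of \eqref{E11} in an open set $G\subset\R^3$ with $\norm{v}_{L^{3,w}(G)}\le M$. Then $\cS$ has at most $C(M)$ points, $v$ is smooth in $G\setminus\cS$, and
\begin{equation}
\label{E13}
|v(x)|\le\frac{C(M)}{\dist(x,\cS\cup\partial G)}.
\end{equation}
\end{thm}

We point out what is not proved here. By \cite{CKN}, the solutions in Theorems \ref{T1} and \ref{T2} are not suitable. They show that the energy hypotheses behind the partial regularity theory cannot be replaced by a bound in $\cM_q$. They do not decide whether a suitable weak solution with such a bound can blow up. We also do not know whether Theorem \ref{T1} holds in $L^\infty_tL^{3,w}$, or whether $\cS$ can be nonempty in Theorem \ref{T3}.

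Let us describe the proofs. We follow the general plan of convex integration \cite{DS,BV}, in which an error stress is cancelled by the momentum flux of small building blocks. As in \cite{BCK,NW}, the blocks are modelled on exact solutions. Ours consists of two opposite viscous jets of unit size, driven by a stress in a core of radius $\vep$. The main estimate, Lemma \ref{L34}, says that the Reynolds number needed in the core grows more slowly than any power of $1/\vep$. This is suggested by Schneider's formal observation \cite{Sch} that a laminar round jet loses its momentum flux very slowly.

We expect that Reynolds number to diverge logarithmically as $\vep\to0$, so a single pair of jets does not give a scale invariant bound. We therefore keep $\vep$ fixed and let the flow branch. Each core is driven by $\vep^{-o(1)}$ smaller blocks of relative size about $\vep$. A block of size $\ell$ contributes about $\ell^{3-q}$ to $\int|v|^q$, so the successive generations form a geometric series inside every ball, and this gives \eqref{E12}. For Theorem \ref{T3} we show that a concentration at one scale forces concentrations at all smaller scales. The norm of $L^{3,w}$ has room for only finitely many such chains.

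\section{Preliminaries}
\label{S2}

This section contains the definitions and the elementary identities used later. We write $B_R=B(0,R)$, and $c\cB$ for the ball concentric with a ball $\cB$ and $c$ times as large. The notation $X\lesssim Y$ means $|X|\le CY$.

\begin{defn}[Weak solutions]
For vector valued distributions we write $f\equiv g$ if $f-g$ vanishes on all divergence free test fields with compact support. A field $v\in L^2_{loc}$ is a weak solution of \eqref{E11} if $\divg v=0$ and $(\partial_t-\Delta)v+\divg(v\otimes v)\equiv0$. A stationary solution is regarded as a function of $x$, and its singular set as a subset of $\R^3$.
\end{defn}

\begin{defn}[Weak Lebesgue space]
We set $\norm{f}_{L^{3,w}(G)}=\sup_{h>0}h\,|\set{x\in G:|f(x)|>h}|^{1/3}$.
\end{defn}

Integration of the distribution function gives, for $q<3$ and $A\subset G$,
\begin{equation}
\label{E21}
\int_A|f|^q\,dx\le C_q\norm{f}_{L^{3,w}(G)}^q|A|^{1-q/3}.
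\end{equation}

\begin{nota}[Stokes potentials]
For a symmetric tensor field $\Psi$ let $\cD\Psi=(\Delta-\nabla\divg)\divg\Psi$. This field is divergence free, it vanishes if $\Psi$ is a scalar function times the identity $I$, and
\begin{equation}
\label{E22}
\cD\Psi\equiv\divg\Delta\Psi,\qquad \Delta\cD\Psi\equiv\divg\Delta^2\Psi .
\end{equation}
The fundamental solution of $\Delta^2$ is $-|x|/8\pi$. We define a kernel $\cK$, homogeneous of degree $-2$, by $\cK*T=\cD(-\frac1{8\pi}|x|*T)$. Thus $\Delta(\cK*T)\equiv\divg T$.
\end{nota}

A divergence free field $u$ with $\Delta u\equiv0$ is biharmonic.

\begin{nota}[Axisymmetric fields]
Let $(\rho,\vartheta,z)$ be cylindrical coordinates and $r=|x|$. A function of $(\rho,z)$ is also regarded as a function on $\R^5=\R^4\times\R$, where the Laplacian is $\Delta_5=\partial_\rho^2+\frac3\rho\partial_\rho+\partial_z^2$ and the Newtonian kernel is $\Gamma=cr^{-3}$. The words even and odd refer to $z$. Integrals are three dimensional unless stated otherwise. We set
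\[
u[\chi]=\curl(\rho\chi e_\vartheta)=-\rho\,\partial_z\chi\,e_\rho+(2\chi+\rho\,\partial_\rho\chi)e_z .
\]
\end{nota}

For $u=u[\chi]$ we have $\curl u=\rho\Omega e_\vartheta$ with $\Omega=-\Delta_5\chi$. With the stream function $\psi=\rho^2\chi$, the head pressure $\Phi=p+|u|^2/2$ and $\nabla^\perp=e_\rho\partial_z-e_z\partial_\rho$, the stationary equations read
\begin{equation}
\label{E23}
\nabla\Phi=-\Omega\nabla(\psi+2z)+\rho\nabla^\perp\Omega .
\end{equation}
The right side is curl free exactly when
\begin{equation}
\label{E24}
\cL_u\Omega:=\Delta_5\Omega-u\cdot\nabla\Omega=0.
\end{equation}
Integration by parts gives $\int\rho^2\Omega\xi\,dx=\int u\cdot u[\xi]\,dx$. If $z\Omega\ge0$, we take for $\xi$ a cutoff function times $z$ and find
\begin{equation}
\label{E25}
\int_{B_R}\rho^2z\Omega\,dx\lesssim R^{5/2}\norm{u}_{L^2(B_{2R})}.
\end{equation}

\section{Auxiliary lemmas}
\label{S3}

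The aim of this section is Lemma \ref{L35}, which provides the building block. We start with interior estimates in terms of the local kinetic energy. The exponent $2+\sigma$ in \eqref{E32} will be essential.

\begin{lem}
\label{L31}
Let $(u,p)$ be a smooth stationary solution in $B_1$ and $E=1+\int_{B_1}|u|^2$. For all $\sigma>0$ and $l\ge0$,
\begin{equation}
\label{E31}
\norm{u}_{H^1(B_{7/8})}\le C_\sigma E^{1+\sigma},\qquad \norm{u}_{C^l(B_{3/4})}\le C_lE^{C_l}.
\end{equation}
If $u=u[\chi]$ and $\Omega\ge0$, then also
\begin{equation}
\label{E32}
\int_{-1/2}^{1/2}\Omega(0,z)\,dz\le C_\sigma E^{2+\sigma}.
\end{equation}
\end{lem}

\begin{proof}
Let $H(t)=E+\int_{B_t}|\nabla u|^2$, and let $7/8\le s<s_1<s_2<t\le15/16$ be equally spaced. We write $X\preceq Y$ for $X\le C(t-s)^{-C}Y$. Let $w=\varphi u$, where the cutoff $\varphi$ is supported in $B_t$ and equals $1$ on $B_{s_2}$, and let $p_1=(-\Delta)^{-1}\partial_i\partial_j(w_iw_j)$. For $1<a<3/2$ and $\theta=3-3/a$, the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
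\[
\norm{|w|^2}_{W^{1,a}}+\norm{p_1}_{W^{1,a}}\lesssim\norm{w}_{L^{2a/(2-a)}}\norm{w}_{H^1}\preceq\Lambda:=E^{\frac{1-\theta}2}H(t)^{\frac{1+\theta}2}.
\]
Note that $\Lambda\ge E$ and $\Lambda\ge H(t)^{1/2}$.

The function $p_2=p-p_1$ is harmonic in $B_{s_2}$, and $\nabla p_2=\Delta u-\divg(u\otimes u)-\nabla p_1$. Convolve this identity with a radial mollifier of radius $s_2-s_1$, and move all derivatives and singular integrals to the mollifier. We get $|\nabla p_2|\preceq E$ in $B_{s_1}$, so $|p_2|\preceq E$ there after subtracting a constant from $p$.

By Chebyshev's inequality and the embedding $W^{1,1}\subset L^2$ on spheres, there is $\tau\in(s,s_1)$ such that in $L^2(\partial B_\tau)$ the norm of $u$ is $\preceq E^{1/2}$ and the norms of $\nabla u$, $|u|^2$ and $p$ are $\preceq\Lambda$. The energy identity in $B_\tau$ now gives $H(s)\preceq E^{1/2}\Lambda$. By Young's inequality,
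\[
H(s)\le\tfrac12H(t)+C(t-s)^{-C}E^{(2-\theta)/(1-\theta)}.
\]
The standard iteration lemma (\cite{G}, also proved in \cite[Section 4]{CY}) removes the first term on the right. Taking $\theta$ small proves the first estimate in \eqref{E31}. The second follows from finitely many applications of the interior estimates for the Stokes system.

For \eqref{E32}, multiply \eqref{E24} by an axisymmetric cutoff $\varphi\ge0$ which is supported in $B_{3/4}$ and equals $1$ on $B_{1/2}$. For $b>2$ we obtain
\begin{align*}
4\pi\int(\varphi\Omega)(0,z)\,dz&=\int\Omega\Big(\Delta\varphi-\frac2\rho\partial_\rho\varphi+u\cdot\nabla\varphi\Big)dx\\
&\lesssim\norm{\nabla u}_{L^b(B_{3/4})}\norm{(1+|u|)/\rho}_{L^{b'}(B_{3/4})}.
\end{align*}
Since $b'<2$, the H\"older and Sobolev inequalities on horizontal planes bound the last factor by $C_b(1+\norm{u}_{H^1(B_{7/8})})$. For $b$ close to $2$, interpolation in \eqref{E31} bounds the other factor by $CE^{1+\sigma}$. As $\sigma$ is arbitrary, \eqref{E32} follows.
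\end{proof}

Next we construct two jets driven from the closed ball $D=\overline{B(2\vep e_z,\vep)}$ and its mirror image $D^*$ in the plane $z=0$. We normalize them by
\[
[u]=\norm{u}_{L^2(B_1)}+\sup_{r\ge1}\big(r^{3/2}|u|+r^{5/2}|\nabla u|\big).
\]
Let $\beta_\pm=z(2r^{-5}\mp r^{-11/2})$, so that $\Delta_5\beta_\pm=\mp\frac{11}4zr^{-15/2}$. If $u_z$ is odd, then $|u_z|\lesssim[u]\,|z|r^{-5/2}$ for $r\ge1$. Hence we can fix an absolute constant $a_0>0$ such that
\begin{equation}
\label{E33}
\cL_u\beta_+\le0\le\cL_u\beta_-\quad\text{in }\set{z>0,\ r\ge1}\quad\text{whenever }[u]\le a_0.
\end{equation}

\begin{lem}
\label{L32}
For $0<\vep<1/100$ there are $N>0$ and an odd Lipschitz function $\Omega(\rho,z)$ such that $\chi=\Gamma*\Omega$ and $u=u[\chi]$ have the following properties. We have $[u]=a_0$, $\Omega=N$ on $D$, and $0<\Omega<N$ in the rest of $\set{z>0}$. Outside $D\cup D^*$ the function $\Omega$ is smooth, $C^2$ up to the boundary, and solves \eqref{E24}. Uniformly in $\vep$,
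\begin{equation}
\label{E34}
|\chi|+|u|+r|\nabla u|+r^2|\Omega|+r^3|\nabla\Omega|\lesssim r^{-2}\qquad(r\ge4).
\end{equation}
\end{lem}

\begin{proof}
Let $Y$ be the Banach space of divergence free axisymmetric $C^1$ fields without swirl, with $u_\rho$ even and $u_z$ odd, normed by $\sup((1+r)^{3/2}|u|+(1+r)^{5/2}|\nabla u|)$. Let $u\in Y$ and $[u]\le a_0$. In a large ball of $\R^5$ with $D\cup D^*$ removed, solve $\cL_u\Omega=0$ with the values $1$ on $D$, $-1$ on $D^*$ and $0$ on the outer sphere. The solution is odd and lies between $0$ and $1$ for $z>0$. The interior gradient estimate gives $|\Omega|\lesssim|z|$ on $r=2$, and then \eqref{E33} gives $|\Omega|\lesssim r^{-4}$ for $r\ge2$. Letting the ball grow, we obtain a solution $\Omega_u$ with $|\Omega_u|\lesssim(1+r)^{-4}$. By the maximum principle it is the only one that vanishes at infinity.

Let $S(u)=u[\Gamma*\Omega_u]$. We have $\norm{S(u)}_{L^\infty}\le C$, and $[S(u)]\ge c_\vep>0$ by \eqref{E25}. Hence $u\mapsto a_0S(u)/[S(u)]$ maps the closed convex set
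\[
\set{u\in Y:[u]\le a_0,\ \norm{u}_{L^\infty}\le a_0C/c_\vep}
\]
into itself. On this set, elliptic estimates show that $\Omega_u$ is uniformly Lipschitz, that $S(u)$ is bounded in $C^{1,1/2}_{loc}$, and that $|S(u)|+r|\nabla S(u)|\lesssim r^{-2}$ for $r\ge4$. So the map has precompact image. It is continuous by the uniqueness of $\Omega_u$. Schauder's theorem gives a fixed point $u$, and we set $N=a_0/[S(u)]$ and $\Omega=N\Omega_u$. The regularity and the strict inequalities follow from the Schauder estimates and the strong maximum principle.

The field $u$ is a stationary solution outside $D\cup D^*$. By Lemma \ref{L31}, $|\Omega|\le C$ for $1\le r\le3$, uniformly in $\vep$. Comparison with $\beta_+$ gives $|\Omega|\lesssim r^{-4}$ for $r\ge1$. By oddness and \eqref{E25}, the part of $\Omega$ in $B_1$ contributes $O(r^{-4})$ to $\chi$ for $r\ge2$. Hence $|\chi|\lesssim r^{-2}$ there, and interior estimates give \eqref{E34}.
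\end{proof}

The next lemma bounds the head pressure, which is quadratic in the velocity, by terms that are linear in the vorticity. Its proof uses an axisymmetric version of the auxiliary function that Amick \cite{Am} introduced for plane flows.

\begin{lem}
\label{L33}
For the field $u$ of Lemma \ref{L32} there are an even function $p$, vanishing at infinity, and a vector measure $f$ on $\partial D\cup\partial D^*$ such that
\[
\divg(u\otimes u)-\Delta u+\nabla p=f\quad\text{in }\R^3
\]
and the following hold.
\begin{enumerate}[\rm(i)]
\item $\langle f,\phi e_\rho\rangle\le0$ if $\phi\ge0$, and $\langle f,u[\xi]\rangle\ge0$ if $\xi(\rho,z)$ is odd and $z\xi\ge0$.
\item $\Phi\le0$ on the plane $z=0$.
\item For every $Z>3\vep$ we have $\Phi\le2\int_Z^\infty\Omega(0,z)\,dz+2Z|\Omega|$ in $\R^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside $D\cup D^*$ define $\Phi$ by \eqref{E23} and $\Phi\to0$ at infinity. Inside $D$ set $\Phi=c-N(\psi+2z)$, with $c$ chosen to make $\Phi$ continuous at the north pole of $D$. Extend it evenly to $D^*$. Then \eqref{E23} holds on both sides of $\partial D$. Since $\Omega$ is Lipschitz, $f=J\,n\,dS$, where $n$ is the outer normal and $J$ is the outer trace of $\Phi$ minus the inner trace. On the plane we have $\partial_\rho\Phi=\rho\,\partial_z\Omega\ge0$, which gives (ii).

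In $\set{z>0}$ put $\beta=\psi+2z-2Z$ and $\gamma=\Phi+\beta\Omega$. Then
\begin{equation}
\label{E35}
\nabla\gamma=\beta\nabla\Omega+\rho\nabla^\perp\Omega .
\end{equation}
Inside $D$ the function $\gamma$ is constant, equal to its value at the north pole. Let $l$ be the arclength on a meridian of $\partial D$, measured from that pole. By \eqref{E35} and Hopf's lemma, the outer trace satisfies
\[
\partial_lJ=\partial_l\gamma=\rho\,\partial_n\Omega<0
\]
between the poles. So $J\le0$, which is the first part of (i). Since $n\cdot u[\xi]=\rho^{-1}\partial_l(\rho^2\xi)$, we also have
\[
\int_{\partial D}J\,n\cdot u[\xi]\,dS=-2\pi\int\rho^2\xi\,\partial_lJ\,dl\ge0,
\]
and $D^*$ gives the same contribution.

Outside $D$, \eqref{E24} and \eqref{E35} give
\[
\Delta_5\gamma=(\beta u+\nabla\beta+4e_z)\cdot\nabla\Omega,\qquad|\nabla\gamma|^2=(\beta^2+\rho^2)|\nabla\Omega|^2 .
\]
The factor $\beta^2+\rho^2$ vanishes only at $(\rho,z)=(0,Z)$. Away from this point we have $|\Delta_5\gamma|\le C|\nabla\gamma|$ locally, so the strong maximum principle applies. The maximum of $\gamma$ over $\partial D$ is at the north pole. There $\partial_z\gamma=\beta\,\partial_z\Omega>0$, so $\gamma$ takes larger values nearby. Also $\gamma\le0$ on the plane and $\gamma\to0$ at infinity. Therefore
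\[
\gamma\le\gamma(0,Z)=\Phi(0,Z)=2\int_Z^\infty\Omega(0,z)\,dz .
\]
Finally $\psi\ge0$ for $z>0$, so $\Phi\le\gamma+2Z\Omega$. This proves (iii).
\end{proof}

We come to the main estimate. The proof is by contradiction and passes to an inviscid limit. Radial test fields like the one in Step 4 are used in \cite{KPR}, and the sign exploited in Step 5 is related to the monotonicity of the axial moment of vorticity in \cite{CJ}.

\begin{lem}
\label{L34}
For $0<\eta<1$, the fields of Lemma \ref{L32} satisfy
\[
E(R):=R^{-1}\int_{B_R}|u|^2dx\le C_\eta R^{-\eta}\qquad(R>0)
\]
with $C_\eta$ independent of $\vep$.
\end{lem}

\begin{proof}
The total energy is bounded uniformly in $\vep$, and each $u$ is bounded. So $R^\eta E(R)$ attains its maximum. Suppose that for a sequence $u_n$, with parameters $\vep_n$ and $N_n$, the maxima tend to infinity. Let them be attained at $r_n$, and put $A_n^2=E(r_n)$. Then $r_n\to0$ and $A_n\to\infty$. Throughout the proof $\zeta$ is a smooth even cutoff on $\R$ with $\one_{[-1,1]}\le\zeta\le\one_{[-2,2]}$.

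\medskip\noindent{\bf Step 1)}
We rescale. By \eqref{E25}, $N\lesssim\vep^{-3}E(8\vep)^{1/2}$. Since $|\curl u|\le N\rho$, the interior estimate for the div-curl system gives $|u|\lesssim\vep^{-1}E(8\vep)^{1/2}$ in $B_\vep$. Thus $E(R)\lesssim(R/\vep)^2E(8\vep)$ for $R\le\vep$, and the choice of $r_n$ forces $r_n\ge c\vep_n$. Set
\[
v_n=\frac{r_n}{A_n}u_n(r_n\cdot),\qquad P_n=\frac{r_n^2}{A_n^2}p_n(r_n\cdot),\qquad\nu_n=\frac1{A_n},
\]
and let $\chi_n,\Omega_n,\Phi_n$ be the quantities associated with $(v_n,P_n)$. Then
\begin{equation}
\label{E36}
\divg(v_n\otimes v_n)+\nabla P_n=\nu_n\Delta v_n+f_n,\qquad\int_{B_R}|v_n|^2\le R^{1-\eta},
\end{equation}
with equality for $R=1$. The measures $f_n$ have the signs in Lemma \ref{L33}(i). They are supported in $\set{r\le3\vep_n/r_n}$, and these radii are bounded. Along a subsequence, $v_{n,\rho}^2$ and $v_{n,z}^2$ converge weakly to Radon measures $\mu_\rho$ and $\mu_z$. Their sum $\mu$ satisfies
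\begin{equation}
\label{E37}
\mu(\overline{B_1})\ge1,\qquad\mu(B_R)\le R^{1-\eta}.
\end{equation}
We shall show that $\mu=0$.

We need one bound for the pressure. Let $\varphi\in C_c^\infty(\R^3\setminus\set0)$ and $I_n(R)=\int P_n(Ry)\varphi(y)\,dy$. If $R\supp\varphi$ lies in $\set{r>3\vep_n/r_n}$, then \eqref{E36} gives
\[
|I_n'(R)|=\Big|\int\nabla P_n(Ry)\cdot y\,\varphi(y)\,dy\Big|\le C_\varphi\big(R^{-3-\eta}+\nu_nR^{-3-\eta/2}\big).
\]
Since $I_n(\infty)=0$, for such $R$ we have
\begin{equation}
\label{E38}
|I_n(R)|\le C_\varphi\big(R^{-2-\eta}+\nu_nR^{-2-\eta/2}\big).
\end{equation}
Here $C_\varphi$ depends only on $\supp\varphi$ and $\norm{\varphi}_{C^2}$.

\medskip\noindent{\bf Step 2)}
We show that, along a subsequence, $\Omega_n$ is bounded in $L^1_{loc}(\set{\rho>0})$. If $\vep_n/r_n$ is bounded below, then $|\Omega_n|\le r_n^3N_n/A_n\le C$ by Step 1. So assume $\vep_n/r_n\to0$. Let $\varphi=\phi(\rho)^2\zeta(z)$ with $\phi\in C_c^\infty(0,\infty)$. Multiply the $z$ component of \eqref{E36} by $\varphi$ and integrate over $z>0$. Using $v_{n,z}=0$ and $\divg v_n=0$ on the plane, we get
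\begin{align*}
-\int_{z=0}P_n\phi^2={}&\int_{z>0}\big(v_{n,z}\,v_n\cdot\nabla\varphi+P_n\partial_z\varphi+\nu_nv_{n,z}\Delta\varphi\big)\\
&-2\nu_n\int_{z=0}\phi\phi'v_{n,\rho}.
\end{align*}
The volume integral is bounded by \eqref{E36} and \eqref{E38}. On the plane, $-P_n\ge v_{n,\rho}^2/2$ by Lemma \ref{L33}(ii). Hence $\int_{z=0}\phi^2v_{n,\rho}^2$ is bounded. Since $\rho\Omega_n=\partial_zv_{n,\rho}-\partial_\rho v_{n,z}$, an integration by parts bounds $\iint_{z>0}\rho\Omega_n\varphi\,d\rho\,dz$. The claim follows because $\Omega_n\ge0$ for $z>0$ and $\zeta$ may be replaced by any dilate.

\medskip\noindent{\bf Step 3)}
We show that
\begin{equation}
\label{E39}
(\Phi_n)_+\to0\quad\text{in }L^1_{loc}(\set{\rho>0}).
\end{equation}
Let $\sigma>0$ be small and $Z=r_nA_n^{1-\sigma}$, so that $Z>8\vep_n$ for large $n$. For $R\ge Z$ we have $E(R)\le A_n^{2-\eta(1-\sigma)}$. Apply the rescaled estimate \eqref{E32} to $u_n$ in the balls $B(\frac32Re_z,R)$ with $R=2^jZ$, and sum over $j\ge0$. After rescaling, Lemma \ref{L33}(iii) becomes
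\[
\Phi_n\le C_\sigma A_n^{-4+2\sigma+(2+\sigma)(2-\eta+\eta\sigma)}+2A_n^{-\sigma}|\Omega_n| .
\]
The first exponent tends to $-2\eta$ as $\sigma\to0$. We fix $\sigma$ so that it is negative, and use Step 2.

\medskip\noindent{\bf Step 4)}
We show that $\mu$ is carried by the axis. For small $\theta$ and large $R$ let
\[
\phi(\rho)=\frac{\rho}{1+\rho}\big(1-\zeta(\rho/\theta)\big),\qquad\zeta_R=\zeta(\rho/R)\zeta(z/R).
\]
We take $\zeta$ nonincreasing on $(0,\infty)$, so that $\phi'\ge0$. Test \eqref{E36} with $\phi\zeta_Re_\rho$. Lemma \ref{L33}(i), \eqref{E39} and $-P_n\ge|v_n|^2/2-(\Phi_n)_+$ give
\[
\frac12\int\zeta_R\Big(\frac\phi\rho-\phi'\Big)|v_n|^2\le\int|v_n|^2|\nabla\zeta_R|+\Big|\int P_n\phi\,\partial_\rho\zeta_R\Big|+o(1)
\]
as $n\to\infty$. The functions $R(\phi\,\partial_\rho\zeta_R)(R\,\cdot)$ are supported in $1\le r\le3$ and bounded in $C^2$. By \eqref{E36} and \eqref{E38}, the right side is at most $CR^{-\eta}+o(1)$. On the left,
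\[
\frac\phi\rho-\phi'\ge\frac{\rho}{(1+\rho)^2}\one_{\set{\rho\ge2\theta}}-C\one_{\set{\theta\le\rho\le2\theta}} .
\]
The $\mu$ measure of $\set{\theta\le\rho\le2\theta,\ |z|\le2R}$ tends to zero with $\theta$. Letting $n\to\infty$, then $\theta\to0$, then $R\to\infty$, we get $\mu(\set{\rho>0})=0$. In particular $v_n\rightharpoonup0$ in $L^2_{loc}$.

\medskip\noindent{\bf Step 5)}
We show that $\mu_\rho\le\mu_z$. Since $\rho^2\chi_n=\int_0^\rho v_{n,z}\,\varrho\,d\varrho$, Hardy's inequality shows that $\chi_n$ is bounded in $L^2_{loc}(\R^3)$ and tends weakly to zero. Then $\rho\nabla\chi_n$ is bounded in $L^2_{loc}(\R^3)$. So $\chi_n$ is bounded in $H^1_{loc}(\R^5)$ and tends to zero in $L^2_{loc}(\R^5)$.

Let $\varphi\ge0$ be a smooth axisymmetric function with compact support in $\set{z>0}$. Put $g_n=\varphi\Omega_n\ge0$ and $w_n=\Gamma*g_n$. Then
\[
-\Delta_5(\varphi\chi_n-w_n)=\chi_n\Delta_5\varphi-2\divg(\chi_n\nabla\varphi)\to0\quad\text{in }\dot H^{-1}(\R^5).
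\]
Also $v_{n,\rho}^2=\rho^2(\partial_z\chi_n)^2$ and $v_{n,z}^2=\rho^2(\partial_\rho\chi_n)^2+\frac2\rho\partial_\rho(\rho^2\chi_n^2)$. Hence, with a constant $c>0$,
\[
\int\varphi^2(v_{n,z}^2-v_{n,\rho}^2)=c\int_{\R^5}\big((\partial_\rho w_n)^2-(\partial_zw_n)^2\big)+o(1).
\]
By integration by parts and symmetrization, the last integral equals
\[
-2\int_{\R^5}g_n\,z\,\partial_zw_n=-\iint(x_5-y_5)\,\partial_5\Gamma(x-y)\,g_n(x)g_n(y)\,dx\,dy\ge0 .
\]
So $\mu_\rho\le\mu_z$ in $\set{z>0}$, and by symmetry in $\set{z<0}$. The plane is $\mu$ null by Step 4 and \eqref{E37}.

\medskip\noindent{\bf Step 6)}
Test \eqref{E36} with the divergence free field $u[\xi]$, where $\xi=z(1+r^2)^{-1/2}\zeta(r/R)$. On the axis, $\nabla u[\xi]=\partial_z\xi\,\mathrm{diag}(-1,-1,2)$. Lemma \ref{L33}(i) and Step 4 give $\int\partial_z\xi\,d(2\mu_z-\mu_\rho)\le0$. The term in which $\zeta$ is differentiated is $O(R^{-\eta})$. Since $2\mu_z-\mu_\rho\ge\mu/2$, letting $R\to\infty$ yields
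\[
\int(1+z^2)^{-3/2}d\mu\le0.
\]
This contradicts \eqref{E37}.
\end{proof}

\begin{lem}
\label{L35}
Let $0<\eta\le1/20$ and $g(\tau)=\min\set{\tau^{-1-\eta},\tau^{-2}}$. For $0<\vep<1$ there are a smooth divergence free field $V$ and a smooth symmetric tensor $F$, supported in $\overline{B_\vep}$, such that
\begin{gather}
V=\cK*(V\otimes V-F),\label{E310}\\
|\nabla^lV|\le C_l(r+\vep)^{-l}g(r+\vep),\qquad|\nabla^lF|\le C_l\,\vep^{-2-2\eta-l},\label{E311}\\
\int(V\otimes V-F)\,dx=c_0I+e_z\otimes e_z+O(\vep^{1/2}).\label{E312}
\end{gather}
Moreover $\norm{V}_{L^2(B_R)}\ge c(R)>0$ if $\vep\le R/2$. No constant depends on $\vep$.
\end{lem}

\begin{proof}
By Lemma \ref{L31}, the fields of Lemma \ref{L32} converge in $C^\infty_{loc}(\R^3\setminus\set0)$, along a sequence of parameters tending to zero, to a stationary solution $(U,P)$. By Lemma \ref{L34} and \eqref{E34}, $[U]=a_0$. Apply \eqref{E31} in the balls $B(x,|x|/2)$, and Lemma \ref{L34} with a sufficiently small exponent depending on $l$. Together with \eqref{E34} and interior estimates for large $r$, this gives $|\nabla^lU|\le C_lr^{-l}g(r)$. It follows that $|\nabla^lP|\le C_lr^{-2-2\eta-l}$ for bounded $r$.

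Let $\Omega$ now belong to $U$. If $\Omega$ vanished identically, then $U$ would be harmonic in $\R^3\setminus\set0$, and the bound $|U|\lesssim g(r)$ would force $U=0$. So $\Omega>0$ for $z>0$. By Hopf's lemma and \eqref{E33}, $\Omega\ge c\beta_-$ for $z>0$ and $r\ge2$. Test the equation with $u[\xi]$, where $\xi=z(1+r^2/L^2)^{-5/2}$. This field vanishes at the origin, so no boundary term appears. Since $-\Delta_5\xi=35L^{-2}z(1+r^2/L^2)^{-9/2}$, for $L\ge2$ we have
\[
\int U\otimes U:\nabla u[\xi]=\int\rho^2\Omega\,(-\Delta_5\xi)\ge cL^{-2}\int_{L<r<2L}\rho^2z^2r^{-5}=c'>0.
\]
Letting $L\to\infty$ gives $\int(2U_z^2-U_\rho^2)>0$. After a Navier--Stokes rescaling we may thus assume $\int U\otimes U=c_0I+e_z\otimes e_z$.

Let $\zeta_\vep$ be a radial cutoff at scale $\vep$, supported in $B_\vep$ and equal to $1$ on $B_{\vep/2}$. The flux of $U$ through spheres centered at the origin is zero. So we can add to $(1-\zeta_\vep)U$ a Bogovski\u{\i} correction supported in $B_\vep$ and obtain a divergence free field $V$ satisfying \eqref{E311}. By averaging, $V$ inherits the symmetry of $U$ under the three coordinate reflections. The field
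\[
f=\divg(V\otimes V)-\Delta V+\nabla((1-\zeta_\vep)P)
\]
is supported in $B_\vep$, and $f_i$ is odd in $x_i$. The diagonal tensor with entries $F_{ii}=\int_{-\infty}^{x_i}f_i\,dx_i$ is therefore supported in $\overline{B_\vep}$. It satisfies $\divg F=f$ and \eqref{E311}. The two sides of \eqref{E310} differ by a biharmonic field that vanishes at infinity, so they agree. The remaining claims follow from \eqref{E311}, from $V=U$ outside $B_\vep$, and from $\Omega>0$.
\end{proof}

The last auxiliary lemma lets us imitate the far field of a stress by a small number of point stresses.

\begin{lem}
\label{L36}
For $0<\theta<1/2$ there are a set $Y\subset B_{1/100}$ with at most $C|\log\theta|^3$ points and polynomials $Q_a$, $a\in Y$, such that
\[
\Big|\nabla_x^l\Big(|x-y|-\sum_{a\in Y}Q_a(y)|x-a|\Big)\Big|\le\theta^2
\]
for $|y|\le1$, $4\le|x|\le5$ and $l\le3$.
\end{lem}

\begin{proof}
Let $\phi(y)=\nabla_x^l|x-y|$, and let $\phi_n$ be its Taylor polynomial of degree $n$ at $0$. For $|y|=1$, both roots of $t\mapsto|x|^2-2t\,x\cdot y+t^2$ have modulus $|x|\ge4$. Cauchy's estimate on $|t|\le2$ gives $|\phi-\phi_n|\le C(|y|/2)^{n+1}$ in $\overline{B_1}$. Choose a set $Y_0\subset B_1$ of $\binom{n+3}3$ points which is unisolvent for polynomials of degree $n$. Let $Y=\varsigma Y_0$, and let $Q_a$ be the Lagrange polynomials of $Y$. They reproduce $\phi_n$, and $|Q_a|\le C_n\varsigma^{-n}$ in $\overline{B_1}$. The error is therefore at most $C2^{-n}+C_n\varsigma$. Take $n$ comparable to $|\log\theta|$, and then $\varsigma$ small.
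\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S4}

We use an iteration that serves for both Theorems \ref{T1} and \ref{T2}. Fix
\[
\alpha=3-q\in(0,1],\qquad\eta=\alpha/20,\qquad\text{an integer }k\ge1+5/\alpha .
\]
Let $G\subset\R^3$ be bounded and open, and let $\lambda(s)$ be either $0$ or $-\tanh s$. Let $\bar u(x,s)$ be a vector field on $G\times\R$ which is bounded together with all its $s$ derivatives. For a divergence free field $W$ vanishing outside $G$ we set
\begin{align*}
\mathcal N(W)={}&\partial_sW-\lambda(W+x\cdot\nabla W)-\Delta W\\
&+\divg(\bar u\otimes W+W\otimes\bar u+W\otimes W).
\end{align*}
Regularity in $s$ is measured pointwise in $x$ by
\[
|f|_\omega(x)=\sum_{l=0}^k\frac{\omega^{-l}}{l!}\sup_{s\in\R}|\partial_s^lf(x,s)|\qquad(\omega\ge1).
\]
This norm is submultiplicative and nonincreasing in $\omega$.

\begin{defn}
Given $\kappa,\delta_0\in(0,1)$, a \emph{state} is a tuple $(W,\cR,d,m,\omega)$ with the following properties. The divergence free field $W\in C(\R;L^q)$ and the symmetric tensor $\cR$ vanish outside $G$, are $C^k$ in $s$, and satisfy
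\[
\mathcal N(W)\equiv\divg\cR\quad\text{in }\R^3\times\R .
\]
The number $\omega$ is at least $1$. The functions $d(x)$ and $m(x)$ are positive and locally Lipschitz in $G$, and
\begin{gather}
|\nabla d|\le\tfrac1{100},\qquad d\le\tfrac1{100}\dist(\cdot,\partial G),\qquad d\,|\nabla m|\le\tfrac1{100}m,\label{E41}\\
\omega d\le\kappa,\qquad d\,(|\bar u-\lambda x|_\omega+|W|_\omega)\le\kappa,\qquad|\cR|_\omega\le m\le\delta_0d^{-2}.\label{E42}
\end{gather}
Finally, the \emph{cost density} $\fc=(md^3)^\alpha d^{-3}$ is integrable.
\end{defn}

Thus $d$ is a length at which the flow is dominated by viscosity. On a ball of radius $d$, the stress can be cancelled by blocks of size $md^3$, and $\fc$ is their contribution to $\int|W|^q$ per unit volume. We extend $d$ and $\fc$ by zero outside $G$, and write $A^+=\bigcup_{x\in A\cap G}B(x,6d(x))$.

\begin{lem}
\label{L41}
There are $h\in(0,1/100)$ and $K\ge1$, depending only on $q$, such that for every sufficiently small $\kappa$ there are $\delta_0$ and $C_*$, depending only on $q$ and $\kappa$, with the following property. Every state has a successor $(W',\cR',d',m',\omega')$ with $d'\le hd$ and cost density $\fc'$ such that:
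\begin{enumerate}[\rm(a)]
\item For every open set $A$,
\[
\int_A\fc'\le\frac12\int_{A^+}\fc,\qquad\int_A|W'-W|_{\omega'}^q\le K\int_{A^+}\fc .
\]
\item If $0<R<d(x)$, then $\int_{B(x,20R)}(d')^{-q}\le C_*R^\alpha$.
\item For $x\in G$, the ball $B(x,2d(x))$ contains a ball $B(y,\ell)$ with $d'(y)\le\ell$ and
\[
\int_{B(y,20\ell)}\fc'\le\kappa\ell^\alpha,\qquad\inf_s\int_{B(y,\ell)}|W'(s)|^q\ge\ell^\alpha/K .
\]
\end{enumerate}
If $\lambda=0$ and $\bar u,W,\cR$ do not depend on $s$, then neither do $W',\cR'$.
\end{lem}

\begin{proof}
Put $\theta=h^{k-1}$ and $\omega'=\omega/h$. The small parameters are chosen in the order
\[
h,\quad\kappa,\quad\delta_0,\quad\vep,
\]
each depending on $q$ and on the preceding ones. Constants $C$ depend only on $q$. Constants $K$ depend only on $q$ and $h$, and may increase from line to line. We take $(V,F)$ from Lemma \ref{L35} and $Y$ from Lemma \ref{L36}. For small $h$ we have $6\,\#Y\le1/h$.

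\medskip\noindent{\bf Step 1)}
We localize the stress. Let $\bar\cR$ be the convolution of $\cR$ in $s$, at scale $1/\omega'$, with a fixed test function of integral one whose moments of orders $1,\dots,k-1$ vanish. Taylor's formula gives
\begin{equation}
\label{E43}
|\cR-\bar\cR|_{\omega'}\le Ch^km,\qquad|\partial_s^l\bar\cR|\le C(\omega')^lm\quad(l\le k+1).
\end{equation}
Choose a maximal family of balls $\cB_j=B(y_j,d(y_j))$, $y_j\in G$, such that the balls $\frac14\cB_j$ are disjoint. By \eqref{E41}, the balls $\cB_j$ cover $G$, the balls $10\cB_j$ lie in $G$ and have bounded overlap, and on $10\cB_j$ both $d$ and $m$ are within a factor $2$ of their values at $y_j$. Partition $G$ into measurable sets $G_j\subset\cB_j$.

When we work near $\cB_j$, we take $y_j$ as the origin and $d(y_j)$ as the unit of length. Velocities are then multiplied by $d(y_j)$, stresses and $m$ by $d(y_j)^2$, and both $\int\fc$ and $\int|W|^q$ by $d(y_j)^{-\alpha}$. In these units $\cB_j=B_1$, and we put $\delta=m(y_j)\le\delta_0$.

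\medskip\noindent{\bf Step 2)}
We place the blocks in $\cB_j$. Let $\xi$ range over the six unit vectors $(e_b\pm e_c)/\sqrt2$, $1\le b<c\le3$. The matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, and their sum is $2I$. For each index $i=(a,\xi)$ with $a\in Y$, define $\sigma_i(s)$ by
\[
\int_{G_j}Q_a\bar\cR\,dx=\sum_\xi\sigma_{(a,\xi)}\,\xi\otimes\xi .
\]
By \eqref{E43} there is $K_0=K_0(q,h)\ge1$ with $|\sigma_i|_{\omega'}+|\partial_s\sigma_i|_{\omega'}/\omega'\le K_0\delta$. Set $\ell_i(s)=2K_0\delta-\sigma_i(s)$. Then $K_0\delta\le\ell_i\le3K_0\delta$ and
\begin{equation}
\label{E44}
\int_{G_j}Q_a\bar\cR\,dx+\sum_\xi\ell_{(a,\xi)}(c_0I+\xi\otimes\xi)\quad\text{is a multiple of }I .
\end{equation}
Choose distinct points $x_i\in B_{1/50}$, depending only on $q$ and $h$, with $|x_i-a|\le\theta^2h/K_0$. Their mutual distances are at least $1/K$. Let $O_i$ be a rotation taking $e_z$ to $\xi$, and put
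\[
V_i=\ell_i^{-1}O_iV\Big(O_i^T\frac{x-x_i}{\ell_i}\Big),\qquad F_i=\ell_i^{-2}O_iF\Big(O_i^T\frac{x-x_i}{\ell_i}\Big)O_i^T .
\]
With $\tau_i=\vep+|x-x_i|/\delta$, the bounds \eqref{E311} give for $l\le k+1$
\begin{equation}
\label{E45}
\begin{split}
|\partial_s^lV_i|&\le K(\omega')^l\delta^{-1}g(\tau_i),\\
|\partial_s^lF_i|&\le K(\omega')^l\delta^{-2}\vep^{-2-2\eta}\one_{\set{\tau_i\le K\vep}}.
\end{split}
\end{equation}
Let $T_j$ be the trace free part of
\[
\one_{G_j}\bar\cR+\sum_i(\one_{\cB_j}V_i\otimes V_i-F_i).
\]
With a cutoff $\zeta_j$ supported in $5\cB_j$ and equal to $1$ on $4\cB_j$, define
\[
\Psi_j=-\frac1{8\pi}|x|*T_j,\qquad w_j=\cD(\zeta_j\Psi_j).
\]

\medskip\noindent{\bf Step 3)}
We estimate $w_j$. Let $\phi$ be a function on $B_1$ with $C^1$ norm at most $C$. By \eqref{E312} and \eqref{E45},
\[
\int_{B_1}\phi\,(V_i\otimes V_i-F_i)=\phi(x_i)\ell_i(c_0I+\xi\otimes\xi)+O\big(K\delta(\delta^{1/2}+\vep^{1/2})\big)
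\]
in the norm $|\cdot|_{\omega'}$. Here we used $\int_0^\infty g(\tau)^2\tau^{5/2}d\tau<\infty$. Apply this with $\phi(y)=\nabla_x^l|x-y|$, and apply Lemma \ref{L36} to the term $\one_{G_j}\bar\cR$. The main terms cancel by \eqref{E44}. Hence
\begin{equation}
\label{E46}
|\nabla^l\Psi_j|_{\omega'}\le C\theta^2\delta\qquad(4\le|x|\le5,\ l\le3).
\end{equation}
By \eqref{E310},
\[
\cD\Psi_j=\sum_iV_i+\cK*\Big(\one_{G_j}\bar\cR-\one_{\R^3\setminus\cB_j}\sum_iV_i\otimes V_i\Big).
\]
Put $\tau=\min_i\tau_i$, and note that $\delta\le C\delta^{-1}g(\tau)$ in $5\cB_j$. In this ball we obtain
\begin{equation}
\label{E47}
\Big|w_j-\sum_iV_i\Big|_{\omega'}\le K\delta,\qquad|w_j|_{\omega'}\le K\delta^{-1}g(\tau).
\end{equation}
Since $(1+\eta)q<3<2q$, it follows that
\begin{equation}
\label{E48}
\int|w_j|_{\omega'}^q\le K\delta^\alpha\le K\int_{\frac14\cB_j}\fc .
\end{equation}
The Newtonian potential of $g(\vep+|x|)^2$ is at most $C\min\set{t^{-2\eta},t^{-1}}$, where $t=\vep+|x|$. So \eqref{E45} also gives
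\begin{equation}
\label{E49}
|(\partial_s+3\lambda)\Delta(\zeta_j\Psi_j)|_{\omega'}\le K\omega'\delta^{-1}g(\tau).
\end{equation}

\medskip\noindent{\bf Step 4)}
We define the new stress. In the original variables let $w=\sum_jw_j$, $W'=W+w$ and $b=\bar u+W-\lambda x$. By \eqref{E48}, bounded overlap and dominated convergence, $w\in C(\R;L^q)$ and the second inequality in (a) holds. We have
\[
w+x\cdot\nabla w=\divg(w\otimes x+x\otimes w)-3w .
\]
Together with \eqref{E22}, this shows that $\mathcal N(W')\equiv\divg\cR'$ for
\begin{align*}
\cR'={}&(\cR-\bar\cR)-\sum_j[\Delta^2,\zeta_j]\Psi_j+b\otimes w+w\otimes b+\sum_j(\partial_s+3\lambda)\Delta(\zeta_j\Psi_j)\\
&+\Big(w\otimes w-\sum_j\sum_i\one_{\cB_j}V_i\otimes V_i\Big)+\sum_j\sum_iF_i .
\end{align*}
The sums over $j$ converge in $L^1_x$, because $\sum_j(md^3)(y_j)\le C\int\fc$. So the identity holds in all of $\R^3\times\R$.

Fix $x\in G$. Choose $j$ with $x\in\frac14\cB_j$ if there is one, and otherwise any $j$ with $x\in\cB_j$. We use the units of $\cB_j$. Boundedly many $w_{j'}$ are nonzero at $x$. All their blocks, except the block of $\cB_j$ nearest to $x$, have centers at distance at least $1/K$ from $x$, and are therefore $O(K\delta)$ there. By \eqref{E47}, the quadratic term in large parentheses is at most $K\delta\cdot\delta^{-1}g(\tau)$. Next, $|b|_{\omega'}\le2\kappa$. In the present units, the term \eqref{E49} carries the square of the original radius of $\cB_j$ as a factor, and the product of that factor with $\omega'$ is at most $\kappa^2/h$ by \eqref{E42}. Using also \eqref{E43}, \eqref{E45}, \eqref{E46} and $\delta_0\le\kappa$, we conclude that
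\begin{equation}
\label{E410}
\begin{split}
|w|_{\omega'}&\le K\delta^{-1}g(\tau),\\
|\cR'|_{\omega'}&\le C(h^k+\theta^2)\delta+K\kappa\,\delta^{-1}g(\tau)+K\delta^{-2}\vep^{2-2\eta}\tau^{-4}.
\end{split}
\end{equation}

\medskip\noindent{\bf Step 5)}
We define $d'$ and $m'$. In the units of $\cB_j$ put
\begin{gather*}
\Lambda(\tau)=\max\set{1,\ \kappa^{-2}\tau g(\tau),\ \vep^{1-3\eta}\tau^{-1}},\\
\hat d=\frac{\delta\tau}{400\Lambda(\tau)},\qquad\hat m=\kappa^{1/2}\delta^{-1}g(\tau)+\delta^{-2}\vep^{2-4\eta}\tau^{-4}.
\end{gather*}
Since $\tau\ge\vep$, we have
\begin{equation}
\label{E411}
\Lambda=1\quad(\tau\ge\kappa^{-2}),\qquad\Lambda\le C_\kappa\tau^{-3\eta}\quad(\tau\le\kappa^{-2}).
\end{equation}
In $\frac14\cB_j$ let $d'=\min\set{hd,\hat d}$ and $m'=\max\set{\theta m,\hat m}$. Outside these balls let $d'=hd$ and $m'=\theta m$. In $\cB_j\setminus\frac18\cB_j$ we have $\delta\tau\ge1/10$, hence $\hat d\ge hd$ and $\hat m\le\theta m$. So the definitions match.

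The functions $\hat d$ and $\hat m$ are built from powers of $\tau$ with exponents in $[1,2]$ and $[-4,0]$, respectively. Thus $|\nabla\hat d|\le1/200$ and $\hat d\,|\nabla\hat m|\le\hat m/100$, which gives \eqref{E41} for the new state. The bounds \eqref{E410} imply
\[
|\cR'|_{\omega'}\le\tfrac12(\theta m+\hat m)\le m',\qquad d'|w|_{\omega'}\le K\kappa^2\le\kappa/2 .
\]
Moreover $\hat d^{\,2}\hat m\le\kappa^{1/2}\delta+\vep^{2\eta}\le\delta_0$ and $\omega'd'\le\omega d$. This gives \eqref{E42}.

\medskip\noindent{\bf Step 6)}
We estimate the cost. Note that $\theta^\alpha\le h^5$. Outside the balls $\frac14\cB_j$ we therefore have $\fc'\le h^2\fc$. In $\frac14\cB_j$ we have $d'\ge h\hat d/2$ and $\delta\tau\le1$, and there are at most $1/h$ centers. Use polar coordinates about the nearest center, together with $\tau^2g(\tau)\le1$ and $\kappa^{1/2}\le\theta$. This gives
\[
\int_{\frac14\cB_j}\fc'\le Ch^{-4}\delta^\alpha\int_\vep^{1/\delta}\big(\theta\delta\tau+\vep^{2-4\eta}\tau^{-1}\big)^\alpha\Lambda(\tau)^3\,\frac{d\tau}\tau .
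\]
By \eqref{E411}, the region $\tau\ge\kappa^{-2}$ contributes at most $Ch^{-4}(\theta^\alpha+\vep^\alpha)\delta^\alpha\le Ch\delta^\alpha$. Since $\alpha>9\eta$ and $(1-4\eta)\alpha-9\eta\ge\alpha/3$, the region $\tau\le\kappa^{-2}$ contributes at most
\begin{equation}
\label{E412}
C_\kappa h^{-4}(\delta_0^\alpha+\vep^{\alpha/3})\delta^\alpha\le\kappa\delta^\alpha .
\end{equation}
It is here that we need $\eta$ to be arbitrarily small in Lemma \ref{L34}. Since $\int_{\frac14\cB_j}\fc\ge\delta^\alpha/C$, the first inequality in (a) follows for small $h$.

\medskip\noindent{\bf Step 7)}
We prove (b) and (c). If $R<d(x)$, the ball $B(x,20R)$ meets boundedly many $\cB_j$. Let $X$ be the set of the centers of their blocks, so that $\#X\le K$. On this ball $d'\ge c\min\set{R,\dist(\cdot,X)}$, with $c$ depending only on our parameters. Since $q<3$, (b) follows.

For (c), take $\cB_j$ containing $x$, and in its units let $y=x_i$ and $\ell=\delta$. Then $d'(y)\le\ell$, and \eqref{E412} gives the bound for $\fc'$. The last assertion of Lemma \ref{L35} gives $\int_{B(y,\delta)}|V_i|^q\ge\delta^\alpha/K$ for every $s$. On this ball $|W'-V_i|\le K$, so $\int_{B(y,\delta)}|W'-V_i|^q\le K\delta_0^q\delta^\alpha$. This proves (c).

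If $\lambda=0$ and the data do not depend on $s$, no step introduces a dependence on $s$.
\end{proof}

\begin{lem}
\label{L42}
For every $\sigma>0$ there is a divergence free field $W\in C(\R;L^q)$, vanishing outside $G$, such that $\mathcal N(W)\equiv0$ in $\R^3\times\R$ and, for every $s$,
\[
\norm{W(s)}_{\cM_q}\le M(q),\qquad\norm{W(s)}_{L^q}\le\sigma .
\]
For every $s$, the field $W(s)$ is essentially unbounded on each nonempty open subset of $G$. If $\lambda=0$ and $\bar u=0$, then $W$ does not depend on $s$.
\end{lem}

\begin{proof}
Start from $W_0=0$, $\cR_0=0$, $\omega_0=1$ and
\[
d_0=c_1\dist(\cdot,\partial G),\qquad m_0=c_2\dist(\cdot,\partial G)^{3/\alpha}.
\]
This is a state if $c_1$ and then $c_2$ are small. Its cost density $\fc_0$ is bounded, and tends uniformly to zero with $c_2$. Lemma \ref{L41} gives a sequence of states, indexed by $n$. By (a), $W_n$ converges in $L^q$, uniformly in $s$, to a field $W$ with $\norm{W(s)}_{L^q}^q\le CK\int\fc_0\le\sigma^q$. Also $|\cR_n|\le m_n\le\fc_n\to0$ in $L^1$. Since $q\ge2$, we obtain $\mathcal N(W)\equiv0$.

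Suppose that $d_n(x)\le R$. Then $d_{n+l}\le2h^lR$ on $B(x,20R)$. When (a) is applied repeatedly to $B(x,R)$, all the enlarged sets therefore stay in $B(x,20R)$. Summing a geometric series gives
\begin{equation}
\label{E413}
\int_{B(x,R)}|W(s)-W_n(s)|^q\le CK\int_{B(x,20R)}\fc_n\qquad\text{if }d_n(x)\le R .
\end{equation}

Now let $B(x,R)$ be any ball. If $d_0(x)\le R$, then \eqref{E413} gives
\[
\int_{B(x,R)}|W(s)|^q\le CK\norm{\fc_0}_{L^\infty}\min\set{R^3,|G|}\le R^\alpha,
\]
provided $c_2$ is small. Otherwise there is $n\ge1$ with $d_n(x)\le R<d_{n-1}(x)$. By \eqref{E42}, both $|W_n|^q$ and $\fc_n$ are at most $d_n^{-q}$. So (b) and \eqref{E413} give $\int_{B(x,R)}|W(s)|^q\le CKC_*R^\alpha$. This is the bound in $\cM_q$.

Finally, let $B(y,\ell)$ be a ball given by (c) at any stage. Fix $\kappa$ so small that $CK\kappa\le2^{-q}/K$. Then (c) and \eqref{E413} yield
\[
\ell^{q-3}\int_{B(y,\ell)}|W(s)|^q\ge2^{-q}/K\qquad\text{for every }s .
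\]
Each nonempty open subset of $G$ contains such balls with arbitrarily small $\ell$. Hence $W(s)$ is unbounded there.
\end{proof}

We can now prove Theorem \ref{T1}. Put $t=\tanh s$ and $L=\sqrt{1-t^2}$, so that $ds/dt=L^{-2}$ and $L\,dL/dt=-\tanh s$. Apply Lemma \ref{L42} with
\[
G=B_1,\qquad\lambda=-\tanh s,\qquad\bar u(y,s)=L\,\bar v(Ly,t).
\]
All $s$ derivatives of $\bar u$ are bounded, because $\bar v$ is smooth near $\cE$. Define
\[
w(x,t)=L^{-1}W(x/L,s)\quad(|t|<1),\qquad w(x,t)=0\quad(|t|\ge1).
\]
For $|t|<1$ the relation $\mathcal N(W)\equiv0$ becomes
\[
(\partial_t-\Delta)w+\divg(\bar v\otimes w+w\otimes\bar v+w\otimes w)\equiv0 .
\]
We have $\norm{w(t)}_{L^q}\le L^{\alpha/q}\sigma$. So $w\in C(\R;L^q)$, and the equation holds across $t=\pm1$ as well. The norm of $\cM_q$ is scale invariant, which gives \eqref{E12}.

If $v=\bar v+w$ were essentially bounded near an interior point of $\cE$, then by continuity in $L^q$ it would be bounded on each nearby time slice. Lemma \ref{L42} excludes this. Since $\cS$ is closed and $v=\bar v$ outside $\cE$, we have $\cS=\cE$. Theorem \ref{T1} is proved.

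\section{Proof of Theorem \ref{T2}}
\label{S5}

Apply Lemma \ref{L42} to the given set $G$ with $\lambda=0$ and $\bar u=0$. The field $v=W$ does not depend on $s$, and $\mathcal N(W)\equiv0$ is the stationary equation in $\R^3$. The field vanishes outside $G$ and is unbounded on each nonempty open subset of $G$. So its singular set is $\overline G$, and Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}
\label{S6}

We use the scaled functionals
\[
\cA(B(x,R))=\Big(R^{-1/2}\int_{B(x,R)}|v|^{5/2}\Big)^{2/5},\qquad\cA^*(\cB)=\sup_{\cB'\subset\cB}\cA(\cB'),
\]
where the supremum is over balls. On any ball $\cB$ compactly contained in its domain, a stationary weak solution has the decomposition
\begin{equation}
\label{E61}
v=\cK*(\one_\cB\,v\otimes v)+v',\qquad v'\text{ biharmonic in }\cB .
\end{equation}
We first record a smallness criterion of a familiar kind.

\begin{lem}
\label{L61}
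There is $\vep_0>0$ such that a stationary weak solution with $\cA^*(B(x,R))\le\vep_0$ is smooth in $B(x,R/2)$ and satisfies $|v|\le C/R$ there.
\end{lem}

\begin{proof}
Adams' inequality for Riesz potentials \cite{Ad} gives
\[
\norm{|x|^{-2}*|f|^2}_{\cM_{5/2}}\lesssim\norm{f}_{\cM_{5/2}}^2 .
\]
Let $\cB\subset B(x,R)$ and use \eqref{E61} on $\frac12\cB$. The interior estimate for $v'$ gives, for $0<\theta<1/4$,
\[
\cA^*(\theta\cB)\le C\big(\theta+\cA^*(\cB)\big)\cA^*(\cB).
\]
Choose $\theta$ and then $\vep_0$ small, and iterate. We get $\cA(B(y,\varrho))\lesssim(\varrho/R)^{3/4}$ for $|y-x|\le3R/4$ and $\varrho\le R/4$. Hence $\int_{B(y,\varrho)}|v|^2\lesssim\varrho^{5/2}R^{-3/2}$. A dyadic summation in \eqref{E61} gives $|v|\le C/R$. Bounded stationary weak solutions are smooth.
\end{proof}

Call a ball $\cB$ \emph{active} if $\cA(\cB)\ge\vep_0$. The proof of Theorem \ref{T3} has three steps.

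\medskip\noindent{\bf Step 1)}
We claim that there is $\Lambda=\Lambda(M)\ge2$ with the following property. If $B(x,R)$ is active and $B(x,2\Lambda R)\subset G$, then there is an active ball $B(x',R')$ with
\[
|x'-x|\le\Lambda R,\qquad R/\Lambda\le R'\le R/2 .
\]
Suppose not. After rescaling there are solutions $v_n$ in $B_{2n}$, bounded by $M$ in $L^{3,w}$, for which $B_1$ is active but no ball with center in $B_n$ and radius in $[1/n,1/2]$ is active. By \eqref{E21} and \eqref{E61}, the sequence is bounded in $W^{1,a}_{loc}$ for all $a<3/2$. So a subsequence converges in $L^{5/2}_{loc}$ to a stationary weak solution $u\in L^{3,w}(\R^3)$. For this solution $\cA(B_1)\ge\vep_0$, while $\cA\le\vep_0$ on all balls of radius at most $1/2$.

By Lemma \ref{L61}, $u$ is smooth and bounded, and hence $u\in L^4$. By Liouville's theorem its pressure is, up to a constant, $(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)\in L^2$. The localized energy identity gives
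\[
\int_{B_R}|\nabla u|^2\lesssim R^{-2}\int_{B_{2R}}|u|^2+R^{-1}\int_{B_{2R}}(|u|^3+|p||u|)\lesssim R^{-1/2}+R^{-1/4}.
\]
Thus $u=0$, which is a contradiction.

\medskip\noindent{\bf Step 2)}
Let $B(x,R)$ be active and $B(x,5\Lambda R)\subset G$. Repeating Step 1 gives active balls $B(x_n,R_n)$ with $1/\Lambda\le R_{n+1}/R_n\le1/2$. Their centers converge to a point $a$ with $|a-x|\le2\Lambda R$, and $B(x_n,R_n)\subset B(a,3\Lambda R_n)$. Consequently, with a constant $c=c(M)>0$,
\begin{equation}
\label{E62}
\int_{B(a,\varrho)}|v|^{5/2}\ge c\,\varrho^{1/2}\qquad\text{for all sufficiently small }\varrho .
\end{equation}

\medskip\noindent{\bf Step 3)}
Let $\Sigma$ be the set of points of $G$ that satisfy \eqref{E62}. They are singular. Given $J$ of them, take $\varrho$ so small that the balls $B(a,\varrho)$ are disjoint and satisfy \eqref{E62}. Applying \eqref{E21} to their union gives
\[
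Jc\,\varrho^{1/2}\le CM^{5/2}(J\varrho^3)^{1/6}.
\]
So $\#\Sigma\le C(M)$. Let $x\in G\setminus\Sigma$ and $\varrho<\dist(x,\Sigma\cup\partial G)$. By Step 2, no ball contained in $B(x,\varrho/(10\Lambda))$ is active. Lemma \ref{L61} shows that $v$ is smooth near $x$ and that $|v(x)|\le C\Lambda/\varrho$. Hence $\cS=\Sigma$ and \eqref{E13} holds. Theorem \ref{T3} is proved.

\begin{rem}
By \eqref{E13} and \eqref{E62}, a blow-up limit at a point of $\cS$ is a nonzero stationary weak solution in all of $\R^3$ with $|u|\le C/|x|$. \v{S}ver\'ak \cite{Sv} conjectured that the only solutions in $\R^3\setminus\set0$ with this bound are the Landau solutions, and the nonzero ones carry a point force at the origin. So this conjecture would imply that every stationary weak solution in $L^{3,w}$ is smooth.
\end{rem}

\end{document}
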